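\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathdots,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\ddd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Lie}{\mathcal{L}}

\title{Geodesically compatible metrics for $\gl$-regular Nijenhuis operators:
a short proof via the resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bolsinov, Konyaev and Matveev proved that a real analytic $\gl$-regular Nijenhuis
operator $L$ has a geodesically compatible metric near every point, and that the
strong symmetries of $L$ produce all such metrics from one of them. We give a short
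self-contained proof. The metric is a residue built from the resolvent of $L$, and
the description of all metrics is an instance of the Leibniz rule, valid without
$\gl$-regularity. We also construct the necessary companion coordinates, using only
ordinary differential equations and a Cauchy integral.
\end{abstract}

\section{Introduction}

A pair of metrics with common unparametrised geodesics determines a Nijenhuis operator
\cite{eqm}. In the Nijenhuis geometry programme of A.~Bolsinov, A.~Konyaev and
V.~Matveev \cite{nij}, one asks which operators arise in this way, and from which
metrics \cite[Problem 4.2]{problems}. Near points where the Jordan type of the operator
is constant, the answer is given in \cite{LC, tams}. The main result of \cite{BKM},
formed by Theorems 1.2 and 1.3 of that paper, gives the answer for real analytic
$\gl$-regular operators, including the points where eigenvalues collide. Our purpose is
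to simplify its proof.

The existence proof in \cite{BKM} begins with the companion form theorem of
\cite{nij3}, which rests on the compatibility analysis of an overdetermined quasilinear
system and the Cauchy--Kovalevskaya theorem. It then introduces $n$ quadratic
Hamiltonians, lifts the operator to the cotangent bundle, derives recursion relations
with the help of \cite{nij4}, deduces that the Hamiltonians commute, and applies
Benenti's criterion. (For a more general construction of such Hamiltonians, see
\cite{dual}.) The description of all metrics takes two further tensor computations and
the theorem of \cite{nij4} that symmetries of $\gl$-regular Nijenhuis operators are
strong.

We use none of these ingredients. Theorem \ref{thm:0} expresses geodesic compatibility
as one identity between Lie derivatives of the metric. The existence of a metric,
Theorem \ref{thm:1}, follows by checking this identity for an explicit residue. The
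description of all metrics, Theorem \ref{thm:2}, follows by applying the identity to a
product. The companion coordinates come from the textbook proof of the Frobenius
theorem, run with a spectral parameter. The application to finite-dimensional
reductions in \cite[\S 5]{BKM} has a separate short proof, which we do not revisit.

\subsection{Definitions and results}

We work on an $n$-dimensional manifold, and metrics may have any signature. For an
operator field $A$, a $1$-form $\alpha$ and a bilinear form $g$, we write
$(\alpha A)(\eta)=\alpha(A\eta)$ and $(gA)(\eta,\zeta)=g(A\eta,\zeta)$.

An operator $M$ is a {\it strong symmetry} of an operator $L$ if $LM=ML$ and the
expression
\begin{equation}\label{eq:strong}
(\Lie_{L\xi}M-L\,\Lie_\xi M)\,\eta=[L\xi,M\eta]-M[L\xi,\eta]-L[\xi,M\eta]+LM[\xi,\eta]
\end{equation}
vanishes for all vector fields $\xi,\eta$. For $M=L$ this is the Nijenhuis torsion, so
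$L$ is a {\it Nijenhuis operator} precisely when $\Lie_{L\xi}L=L\,\Lie_\xi L$ for all
$\xi$.

A metric $g$ is {\it geodesically compatible} with $L$ if $gL$ is symmetric and the
Levi-Civita connection of $g$ satisfies
\begin{equation}\label{eq:sinjukov}
2\,g\bigl((\nabla_\eta L)\xi,\zeta\bigr)
=\xi(\tr L)\,g(\eta,\zeta)+\zeta(\tr L)\,g(\eta,\xi)
\end{equation}
for all $\xi,\eta,\zeta$. This equation is also the starting point of \cite{BKM}. For
invertible $L$ it says that $g$ and $|\det L|^{-1}gL^{-1}$ have the same unparametrised
geodesics \cite{eqm, sinjukov}.

\begin{Theorem}\label{thm:0}
Suppose that $g$ is a metric and $gL$ is symmetric. Then \eqref{eq:sinjukov} is
equivalent to
\begin{equation}\label{eq:main}
\Lie_{L\xi}\,g-\Lie_\xi(gL)=\xi(\tr L)\,g\qquad\text{for all vector fields }\xi.
\end{equation}
\end{Theorem}

\begin{Remark}{\rm
The left-hand side of \eqref{eq:main} is the operator of S.~Tachibana
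\cite{tachibana, yanoako} applied to $g$. Its Leibniz rule and its expression through
$\nabla L$ are known; the latter is used to characterise K\"ahler--Norden metrics
\cite{iscan}. A different connection-free form of \eqref{eq:sinjukov}, quadratic in
$\xi$, is given in \cite[Theorem 1.1]{BKM}.
}\end{Remark}

An operator $L$ is {\it $\gl$-regular} if, at each point,
$\operatorname{rank}(\lambda\Id-L)\ge n-1$ for all $\lambda\in\C$. Equivalently, each
cotangent space contains a {\it cyclic} covector $\theta$, that is, one for which
$\theta,\theta L,\dots,\theta L^{n-1}$ form a basis. Put
$$
\chi=\det(\lambda\Id-L)=\lambda^n-\sigma_1\lambda^{n-1}-\dots-\sigma_n .
$$
Coordinates $u^1,\dots,u^n$ are {\it second companion coordinates} if
$\ddd u^i\,L=\ddd u^{i+1}$ for $i<n$. By the Cayley--Hamilton theorem, the last row of
the matrix of $L$ is then $(\sigma_n,\dots,\sigma_1)$.

\begin{Theorem}\label{thm:1}
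Near every point, a real analytic $\gl$-regular Nijenhuis operator $L$ has second
companion coordinates. In any such coordinates, the matrix
\begin{equation}\label{eq:metric}
(g_{ij})=\begin{pmatrix}
-\sigma_{n-1}&\cdots&-\sigma_1&1\\
\vdots&\iddots&\iddots&0\\
-\sigma_1&1&\iddots&\vdots\\
1&0&\cdots&0
\end{pmatrix},
\end{equation}
whose entry $g_{ij}$ is the coefficient of $\lambda^{i+j-1}$ in $\chi$, defines a metric
geodesically compatible with $L$.
\end{Theorem}

This is \cite[Theorem 1.2]{BKM}, together with the part of \cite[Theorem 1.1]{nij3} on
which it depends. The matrix \eqref{eq:metric} is the classical symmetriser of a
companion matrix, and it gives the same metric as in \cite{BKM}; see
Remark~\ref{rem:same}.

Once a metric $g$ is fixed, every other metric can be written uniquely as $gM$, with
$M$ invertible and $g$-self-adjoint.

\begin{Theorem}\label{thm:2}
Let $g$ be geodesically compatible with $L$. A metric $gM$ is geodesically compatible
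with $L$ if and only if $M$ is a strong symmetry of $L$.
\end{Theorem}

\begin{Remark}{\rm
This contains \cite[Theorem 1.3]{BKM}, where the `only if' part is obtained for
$\gl$-regular $L$. Here neither $\gl$-regularity nor analyticity is assumed. The `if'
part goes back to N.~Sinjukov \cite{sinjukov} and P.~Topalov for powers of $L$, and to
\cite{splitglue} for analytic functions of $L$.
}\end{Remark}

An operator commuting with a $\gl$-regular $L$ is pointwise a polynomial in $L$, and
hence is $g$-self-adjoint. Thus, in the setting of Theorem \ref{thm:1}, the compatible
metrics are exactly the products of \eqref{eq:metric} with the invertible strong
symmetries of $L$.

\section{Proof of Theorem \ref{thm:0}}

Let $B(\xi,\eta,\zeta)=g\bigl((\nabla_\xi L)\eta,\zeta\bigr)$ and
$T(\xi,\eta,\zeta)=\bigl(\Lie_{L\xi}\,g-\Lie_\xi(gL)\bigr)(\eta,\zeta)$. Both are
symmetric in $\eta,\zeta$. The difference of the standard formulas
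$$
\begin{aligned}
(\Lie_{L\xi}\,g)(\eta,\zeta)
 &=g\bigl(\nabla_\eta(L\xi),\zeta\bigr)+g\bigl(\nabla_\zeta(L\xi),\eta\bigr),\\
\bigl(\Lie_\xi(gL)\bigr)(\eta,\zeta)
 &=B(\xi,\eta,\zeta)+g(L\nabla_\eta\xi,\zeta)+g(L\nabla_\zeta\xi,\eta)
\end{aligned}
$$
is the first of the following two identities, and the second follows from it:
$$
\begin{aligned}
T(\xi,\eta,\zeta)&=B(\eta,\xi,\zeta)+B(\zeta,\xi,\eta)-B(\xi,\eta,\zeta),\\
2B(\eta,\xi,\zeta)&=T(\xi,\eta,\zeta)+T(\zeta,\eta,\xi).
\end{aligned}
$$
Substituting \eqref{eq:sinjukov} into the first gives \eqref{eq:main}. Substituting
\eqref{eq:main} into the second gives \eqref{eq:sinjukov}. \qed

\section{Proof of Theorem \ref{thm:1}}

Set $K=\lambda\Id-L$. Throughout, $\lambda$ is a parameter: brackets, Lie derivatives
and differentials are taken with $\lambda$ fixed. We use two familiar identities
\cite{nij}:
\begin{equation}\label{eq:K}
\Lie_{K\xi}K=K\,\Lie_\xi K,\qquad \Lie_{K\xi}\,\chi=-\xi(\tr L)\,\chi .
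\end{equation}
The first restates $\Lie_{L\xi}L=L\,\Lie_\xi L$. It implies the second, because
$\Lie_{K\xi}\det K=\chi\tr(K^{-1}\Lie_{K\xi}K)=\chi\tr\Lie_\xi K$.

For a tensor field depending rationally on $\lambda$, let $\res$ denote the coefficient
of $\lambda^{-1}$ in its expansion at $\lambda=\infty$. This operation annihilates
polynomials and commutes with Lie derivatives along fields independent of $\lambda$.

\begin{Proposition}\label{prop:metric}
Let $L$ be a Nijenhuis operator given in second companion coordinates. Then
\eqref{eq:metric} is a metric geodesically compatible with $L$.
\end{Proposition}

\begin{proof}
The matrix \eqref{eq:metric} is symmetric and has determinant $\pm1$. Put
$$
\alpha=\ddd u^1,\qquad
\omega=\alpha K^{-1}=\sum_{i\ge1}\lambda^{-i}\,\alpha L^{i-1},\qquad
G=\chi\,\omega\otimes\omega .
$$
We have $\alpha L^{i-1}=\ddd u^i$ for $i\le n$, and $\res(\lambda^{-i-j}\chi)$ is the
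coefficient of $\lambda^{i+j-1}$ in $\chi$, which vanishes if $i>n$ or $j>n$. Therefore
$g=\res G$. By Cramer's rule, $\chi\omega$ is polynomial in $\lambda$. So is
$GK=\alpha\otimes\chi\omega$, and taking its residue gives $gL=\res(\lambda G)$. In
particular, $gL$ is symmetric.

The forms $\alpha$ and $\alpha K$ are closed, so Cartan's formula gives
$$
\Lie_{K\xi}(\omega K)=\Lie_{K\xi}\,\alpha=\ddd\bigl(\alpha(K\xi)\bigr)=\Lie_\xi(\alpha K).
$$
Expand both ends by the Leibniz rule. The terms $\omega\,\Lie_{K\xi}K$ and
$\alpha\,\Lie_\xi K$ cancel by \eqref{eq:K}, leaving
$\Lie_{K\xi}\,\omega=\Lie_\xi\alpha$. With the second identity in \eqref{eq:K}, this
yields
$$
\Lie_\xi(\lambda G)-\Lie_{L\xi}G=\Lie_{K\xi}G
=-\xi(\tr L)\,G+\Lie_\xi\alpha\otimes\chi\omega+\chi\omega\otimes\Lie_\xi\alpha .
$$
The last two terms are polynomial in $\lambda$. Applying $\res$, we obtain
\eqref{eq:main}, and Theorem \ref{thm:0} finishes the proof.
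\end{proof}

This already proves everything that \cite[\S 3]{BKM} derives from the companion form
theorem. It remains to construct the coordinates. It is known that if $\alpha$ and
$\alpha L$ are closed, then so is $\alpha K^{-1}$; see \cite[\S 3.1]{nijapp4}. We go in
the opposite direction: we find a closed form $\beta K^{-1}$, with $\beta$ allowed to
depend on $\lambda$, and recover $\alpha$ as a contour integral.

The following lemma is the corank one case of the splitting theorem for singular
foliations (cf.\ \cite{AS, cerveau}). Its proof is the usual induction from the
Frobenius theorem.

\begin{Lemma}\label{lem:frob}
Let $X_1,\dots,X_n$ be vector fields on $\C^n$, defined and holomorphic in
$(x,\lambda)$ near $(0,\mu)$. Suppose that $[X_i,X_j]=\sum_k c_{ij}^kX_k$ with
holomorphic $c_{ij}^k(x,\lambda)$, and that the fields span a space of dimension at
least $n-1$ at $(0,\mu)$. Then near $(0,\mu)$ there is an invertible holomorphic matrix
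$E(x,\lambda)$ such that the fields $\sum_jE_i^jX_j$ commute.
\end{Lemma}

\begin{proof}
The hypotheses are preserved when the fields are recombined by an invertible
holomorphic matrix. For $n=1$ there is nothing to prove. For $n\ge2$ one of the fields,
say $X_1$, is non-zero at $(0,\mu)$. Choose coordinates, centred at $0$ and holomorphic
in $\lambda$, in which $X_1=\partial_{x^1}$. Subtracting multiples of $X_1$, we arrange
that $X_2,\dots,X_n$ have no $\partial_{x^1}$-component. Then no bracket $[X_i,X_j]$
has such a component, so each is a combination of $X_2,\dots,X_n$ alone.

In particular, the column $X=(X_2,\dots,X_n)^\top$ satisfies a linear equation
$\partial X/\partial x^1=CX$ with a holomorphic matrix $C$. Hence
$X=S\cdot X|_{x^1=0}$, where $S$ is the fundamental matrix of this equation with
$S|_{x^1=0}=\Id$. Replacing $X$ by $S^{-1}X$ makes $X_2,\dots,X_n$ independent of
$x^1$. They now satisfy the hypotheses in the variables $x^2,\dots,x^n$. By induction,
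a matrix independent of $x^1$ turns them into commuting fields, and these also commute
with $X_1$.
\end{proof}

\begin{Proposition}\label{prop:coord}
Let $L$ be a real analytic $\gl$-regular Nijenhuis operator near $0\in\R^n$. Every
covector $\theta$ at $0$ extends to a real analytic $1$-form $\alpha$ near $0$ such
that $\alpha L^k$ is closed for all $k\ge0$.
\end{Proposition}

\begin{proof}
Extend $L$ holomorphically to a neighbourhood of $0\in\C^n$. By \eqref{eq:K},
$$
[K\xi,K\eta]=(\Lie_{K\xi}K)\eta+K[K\xi,\eta]=K\bigl((\Lie_\xi K)\eta+[K\xi,\eta]\bigr).
$$
This identity and $\gl$-regularity show that Lemma \ref{lem:frob} applies to the fields
$X_i=K\partial_{x^i}$ at each eigenvalue $\mu$ of $L(0)$. We obtain a frame
$e_1,\dots,e_n$ such that $Ke_1,\dots,Ke_n$ commute. It is holomorphic in
$(x,\lambda)\in U\times\Delta$, where $U$ is a neighbourhood of $0$ and $\Delta$ is a
disjoint union of small discs centred at the distinct eigenvalues of $L(0)$. Let
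$\Gamma\subset\Delta$ consist of one positively oriented circle about each centre.
Shrink $U$ so that $K$ is invertible on $U\times\Gamma$.

Define a $1$-form $\beta$, holomorphic in $(x,\lambda)\in U\times\Delta$, by
$$
\beta\bigl(e_i(x,\lambda)\bigr)=\theta\bigl(e_i(0,\lambda)\bigr),\qquad i=1,\dots,n.
$$
Then $\beta=\theta$ at $x=0$. For $\lambda\in\Gamma$, the values of $\beta K^{-1}$ on
the commuting frame $Ke_1,\dots,Ke_n$ do not depend on $x$, so $\beta K^{-1}$ is closed.
Consequently, so are the forms
$$
\alpha_k=\frac1{2\pi\mathrm i}\oint_\Gamma\lambda^k\,\beta K^{-1}\,\ddd\lambda,
\qquad k\ge0 .
$$
By Cauchy's theorem and Cauchy's formula for matrices,
$$
\alpha_{k+1}-\alpha_kL=\frac1{2\pi\mathrm i}\oint_\Gamma\lambda^k\beta\,\ddd\lambda=0,
\qquad
\alpha_0(0)=\frac1{2\pi\mathrm i}\oint_\Gamma
\theta\,\bigl(\lambda\Id-L(0)\bigr)^{-1}\ddd\lambda=\theta .
$$
Thus $\alpha_0L^k=\alpha_k$ is closed for every $k$. Since $L$ and $\theta$ are real,
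the real part of the restriction of $\alpha_0$ to $U\cap\R^n$ is the required form.
\end{proof}

Now take $\theta$ cyclic and choose local functions $u^i$ with
$\ddd u^i=\alpha L^{i-1}$, $i=1,\dots,n$. Their differentials are independent at $0$,
so they are second companion coordinates. Together with Proposition \ref{prop:metric},
this proves Theorem \ref{thm:1}. \qed

\begin{Remark}\label{rem:same}{\rm
The contravariant metric $h_1$ of \cite[Proposition 3.1]{BKM} is the coefficient of
$L^{n-1}$ in the expansion of $(\sum_jp_jL^{j-1})^2$ in the basis
$\Id,L,\dots,L^{n-1}$. In our notation, $h_1^{jk}=\res(\lambda^{j+k-2}/\chi)$. At
infinity, $\sum_jg_{ij}\lambda^{j-1}=\lambda^{-i}\chi+O(\lambda^{-1})$ and
$\lambda^{k-1}/\chi=O(\lambda^{-1})$. Hence
$\sum_jg_{ij}h_1^{jk}=\res\lambda^{k-1-i}=\delta_i^k$, so $h_1$ is the inverse of
\eqref{eq:metric}.
}\end{Remark}

\section{Proof of Theorem \ref{thm:2}}

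Both $L$ and $M$ are $g$-self-adjoint, so $(gM)L$ is symmetric exactly when $LM=ML$.
We may therefore assume that they commute. Then $(gM)L=(gL)M$, and the Leibniz rule
together with \eqref{eq:main} for $g$ gives
$$
\begin{aligned}
\Lie_{L\xi}(gM)-\Lie_\xi(gML)
&=\bigl(\Lie_{L\xi}\,g-\Lie_\xi(gL)\bigr)M+g\,(\Lie_{L\xi}M-L\,\Lie_\xi M)\\
&=\xi(\tr L)\,gM+g\,(\Lie_{L\xi}M-L\,\Lie_\xi M).
\end{aligned}
$$
As $g$ is non-degenerate, $gM$ satisfies \eqref{eq:main} if and only if
\eqref{eq:strong} vanishes. By Theorem \ref{thm:0}, this is the assertion. \qed

\end{document}
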